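\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Self maps of varieties with pseudo-effective canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\begin{document}

\maketitle

\section{Introduction}

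A self map $\phi$ of a projective variety $X$ is \emph{polarized} if $\phi^*L\cong L^{\otimes d}$ for some ample $L$ and some $d>1$. More generally, it is \emph{int-amplified} if $\phi^*L\otimes L^{-1}$ is ample for some ample $L$. Fakhruddin \cite[Theorem 4.2]{F} proved that in characteristic zero a smooth variety of non-negative Kodaira dimension with a polarized self map is a free quotient of an abelian variety. He suggested that this remains true for separable maps in positive characteristic. In this note we carry out the classification for all \emph{normal} projective varieties with pseudo-effective canonical class and all separable int-amplified maps, in every characteristic and with no condition on the singularities.

Cascini, Meng and Zhang \cite[Question 1.3]{CMZ} asked whether, for polarized $\phi$, such a variety must be $Q$-abelian, i.e.~covered by an abelian variety without ramification in codimension one. The answer is no, even for threefolds over $\mathbb{C}$ (Example \ref{ex:join}). We show that instead a cover of $X$ is, up to a subset of codimension at least two, a \emph{torus torsor} over an abelian variety (Theorem \ref{thm:main}). For polarized maps we also prove a converse (Theorem \ref{thm:pol}). The torus is trivial if $X$ is klt, or not uniruled, or a surface; in particular Fakhruddin's suggestion is correct.

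In characteristic zero, $X$ was known to be $Q$-abelian when it is not uniruled (Nakayama--Zhang \cite{NZ}, Greb--Kebekus--Peternell \cite{GKP}, Meng \cite{Me}) or klt (see \cite{Me}, \cite[Theorem 3.5]{Sh}). In characteristic $p$, Cascini, Meng and Zhang \cite[Theorem 1.5]{CMZ} treated surfaces when $p>5$ and the Galois closure of $\phi$ has degree prime to $p$. Rai \cite{Rai} treated smooth varieties whose fundamental group is assumed to be virtually abelian. Torus torsors over abelian varieties also occur in the work of Ji, Song and Xie \cite{JSX} on commuting self maps in characteristic zero, and we use their name for them.

The results are stated in Section \ref{sec:state}, and Section \ref{sec:prelim} contains some preliminary lemmas. The idea of the proof is to recover an algebraic group action from the fundamental group of the smooth locus. In Section \ref{sec:mono} we show that $\phi$-invariant local systems are virtually unipotent. This uses crystalline companions, whose existence in higher dimensions we take from Kedlaya's preprint \cite{K2}. In Section \ref{sec:group} we study the part of the fundamental group that $\phi$ contracts, using theorems of Reid \cite{Re} and Gl\"ockner--Willis \cite{GW} which van Limbeek \cite{vL} has applied to self-embeddings of discrete groups. Section \ref{sec:proof} proves the main theorem and Section \ref{sec:cons} its consequences.

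\section{} \label{sec:state}

Varieties are irreducible and, unless otherwise stated, defined over an algebraically closed field $k$ of characteristic $p\geq 0$. An open subset is \emph{big} if its complement has codimension at least two. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale over a big open subset. A Weil divisor is \emph{pseudo-effective} if its numerical class is a limit of effective classes. For $K_X$ this holds as soon as some positive multiple has a section.

An \emph{AT-variety} is a torsor $\pi:P\to A$ under a torus $T$ over an abelian variety $A$. If $\Lambda$ is the character group of $T$, then $\pi_*\mc{O}_P=\bigoplus_{\chi\in\Lambda}M_\chi$ for line bundles $M_\chi$ on $A$. The map $\Pic(A)\to\Pic(P)$ is onto, its kernel consists of the $M_\chi$, and $K_P$ is trivial. A \emph{small compactification} of $P$ is a normal projective variety containing $P$ as a big open subset.

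\begin{thm} \label{thm:main}
Let $X$ be a normal projective variety with a separable int-amplified self map $\phi$. Assume that $K_X$ is pseudo-effective or that $X$ is not uniruled. Then there is a Galois quasi-\'etale cover $Y\to X$ such that $Y$ is a small compactification of an AT-variety $P\to A$.

An iterate of $\phi$ lifts to $Y$ and restricts to a finite \'etale self map of $P$. This map lies over an isogeny $\psi$ of $A$ (for a suitable origin) and is equivariant with respect to an isogeny $\theta$ of the torus $T$.
\end{thm}

\begin{cor} \label{cor:ab}
In Theorem \ref{thm:main}, $X$ is $Q$-abelian if and only if $T$ is trivial. This is the case if $X$ is klt, or not uniruled, or of dimension at most two. If $X$ is smooth, it is the quotient of an abelian variety by a finite group acting freely.
\end{cor}

\begin{exa} \label{ex:join}
Let $E_1,E_2$ be smooth Weierstrass cubics with equations $F_1,F_2$, and let
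\[
Y=\{F_1(x_0,x_1,x_2)=F_2(y_0,y_1,y_2)=0\}\subset\bP^5
\]
be their join. It is a complete intersection threefold, singular exactly along $E_1\sqcup E_2$, so it is normal and $K_Y=0$. Its smooth locus $P$ is the $\mathbb{G}_m$-torsor over $E_1\times E_2$ attached to $\mc{O}(1,-1)$.

Let $m>1$ be invertible in $k$. Multiplication by $m$ on $E_i$ is given by a triple $f_i$ of forms of degree $m^2$, and $(x:y)\mapsto(f_1(x):f_2(y))$ is a polarized self map of $Y$. It is \'etale on $P$, since it lies over $[m]$ and has the form $t\mapsto ct^{m^2}$ on the fibres. But $Y$ is not $Q$-abelian, by the first paragraph of the proof of Corollary \ref{cor:ab}. Over $\mathbb{C}$, the group $\pi_1(P)$ is a Heisenberg group. Joins of more factors give tori of any dimension.
\end{exa}

Let $Y$ be a small compactification of $P$ and $L$ an ample line bundle on $Y$. The line bundles on $A$ whose pullback to $P$ is an integral power of $L$ form a finitely generated group $\Xi$. We call $(Y,L)$ \emph{symmetric} if, for some origin of $A$, the bundle $a(M)=M\otimes[-1]^*M^{-1}$ is torsion for all $M\in\Xi$.

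\begin{thm} \label{thm:pol}
For a normal projective variety $X$ the following are equivalent.
\begin{enumerate}
\item $K_X$ is pseudo-effective and $X$ has a separable polarized self map.
\item $X\cong Y/\Gamma$, where $(Y,L)$ is a symmetric small compactification of an AT-variety and $\Gamma$ is a finite group which preserves the class of $L$ in $\Pic(Y)$ and acts freely on a big open subset of $Y$.
\end{enumerate}
\end{thm}

Without any hypothesis on $K_X$ we get the following, which in characteristic zero is contained in \cite{NZ,GKP,Me}.

\begin{cor} \label{cor:mrc}
Let $X$ be a normal projective variety with a separable int-amplified self map. Then the largest subfield of $k(X)$ which is the function field of a non-uniruled variety is the function field of a $Q$-abelian variety.
\end{cor}

\section{} \label{sec:prelim}

Let $X$ be a normal projective variety of dimension $n\geq1$ with smooth locus $U$, and let $\phi$ be an int-amplified self map of degree $\delta$. Choose a very ample $L$ and $\lambda>1$ such that $\phi^*L-\lambda L$ is ample. Put $L_m=\phi^{m*}L$, and $\deg\Delta=\Delta\cdot L^{n-1}$ for a Weil divisor $\Delta$. We have $L\cdot L_m^{n-1}\leq\lambda^{-m}L_m^n=\lambda^{-m}\delta^mL^n$, and $cL\pm\Delta$ are effective classes for $c\gg0$. Hence
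\begin{equation} \label{eq:growth}
\Delta\cdot L_m^{n-1}=O(\lambda^{-m}\delta^m),\qquad\text{while}\qquad(\phi^{m*}\Delta)\cdot L_m^{n-1}=\delta^m\deg\Delta .
\end{equation}

\begin{lem} \label{lem:num}
\begin{enumerate}
\item If $\Delta$ is effective and for every $m$ there is a Weil divisor $\Delta_m$ with $\Delta\sim\phi^{m*}\Delta_m$, then $\Delta=0$.
\item If $\phi$ is separable then $\deg K_X\leq0$, with equality if and only if $\phi$ is quasi-\'etale.
\item Let $\phi$ be quasi-\'etale. If a finite set of prime divisors contains, with each member $E$, all components of $\phi^{-1}(E)$, then it is empty.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\Delta\neq0$, the numbers $\deg\Delta_m=\delta^{-m}\Delta\cdot L_m^{n-1}$ are positive integers tending to $0$, which is absurd.

(2) Let $R$ be the ramification divisor, so $K_X\sim\phi^{m*}K_X+\sum_{j<m}\phi^{j*}R$. Intersecting with $\delta^{-m}L_m^{n-1}$ and letting $m\to\infty$ gives $-\deg K_X=\sum_{i\geq1}\delta^{-i}R\cdot L_i^{n-1}$.

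(3) The sum $\Delta$ of the members satisfies $\phi^{m*}\Delta\leq\Delta$, so $\deg\Delta=0$ by \eqref{eq:growth}.
\end{proof}

By purity, quasi-\'etale covers of $X$ correspond to connected finite \'etale covers of $U$, and $\pi_1(U)$ does not change on passing to a big open subset. We write $C$ for a smooth curve contained in $U$ and cut out on $X$ by $n-1$ hypersurfaces. It can be chosen to miss any given closed subset of codimension two. Its preimage in any irreducible finite cover of $X$ is connected, so $\pi_1(C)\to\pi_1(U)$ is onto. In particular $\pi_1(U)$ is topologically finitely generated.

\begin{lem} \label{lem:cl}
Let $\phi$ be quasi-\'etale. Then $\phi^*$ is bijective on $\Cl(X)\otimes\Q$. If $p>0$, the group $\Cl(X)[p]$ has order at most $p^n$.
\end{lem}

\begin{proof}
The group $\Cl(X)$ is an extension of a finitely generated group by the points of the Picard variety, on which $\phi^*$ acts by an endomorphism. Since $\phi_*\phi^*=\delta$, this endomorphism is an isogeny and $\phi^*$ is injective on $\Cl(X)\otimes\Q$. The first claim follows.

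The map $\phi^*$ is injective, hence bijective, on the finite dimensional space $H^0(U,\Omega^r)$. By Lemma \ref{lem:num}(1), no non-zero element of this space vanishes along a divisor. Let $\omega_1,\dots,\omega_r$ be a maximal family of regular $1$-forms on $U$ independent over $k(X)$, and let $\sum a_i\omega_i$ be regular. Then $\omega_1\wedge\dots\wedge\omega_r$ and $a_i\,\omega_1\wedge\dots\wedge\omega_r$ are regular, so each $a_i$ is zero or has trivial divisor. Thus $h^0(U,\Omega^1)\leq n$.

Sending $\Delta$ with $p\Delta=\dv h$ to $dh/h$ embeds $\Cl(X)[p]$ in the space of regular forms fixed by the Cartier operator. That space has $\F_p$-dimension at most $h^0(U,\Omega^1)$.
\end{proof}

The next lemma is a version of Nakayama's Chow reduction \cite{Na}.

\begin{lem} \label{lem:chow}
Let $F\supset k$ be a subfield of $k(X)$ which is algebraically closed in $k(X)$ and satisfies $\phi^*F\subset F$. Then $F$ is the function field of a normal projective variety $B$ on which $\phi$ induces a finite morphism $\psi$.
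\end{lem}

\begin{proof}
Choose a normal projective model $B_1$ of $F$ over which the closure of the graph of $X\dashrightarrow B_1$ is flat. The general fibre is irreducible. The Chow forms of the fibres define a generically injective morphism from $B_1$ to a projective space; let $B$ be its Stein factorisation. Then $k(B)=F$, and each point $b\in B$ determines a cycle on $X$ of fixed dimension $r$ and fixed degree, with support $X_b$. A closed subset of dimension $r$ contains $X_b$ for only finitely many $b$.

Let $\psi:B\dashrightarrow B$ be the induced map. For general $b$ we have $\phi(X_b)=X_{\psi(b)}$. A flat family over a smooth curve is the closure of its generic fibre, and $\phi$ is proper. Therefore $\phi(X_b)=X_{b'}$ for every $(b,b')$ in the closure of the graph of $\psi$. So both projections from this closure to $B$ are finite. The first is birational, hence an isomorphism.
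\end{proof}

\section{} \label{sec:mono}

In this section $p>0$, $X_0$ is a normal, geometrically irreducible, projective variety over $\F_q$, and $U_0$ is its smooth locus. We drop the subscript to denote base change to $\overline{\F}_q$.

\begin{prop} \label{prop:mono}
Let $\phi$ be a quasi-\'etale int-amplified self map of $X_0$, and let $\ell$ be any prime, possibly $p$. Let $\rho:\pi_1(U_0)\to GL_r(\Q_\ell)$ be a continuous representation with $\rho\circ\phi_*\cong\rho$. Then an open subgroup of $\pi_1(U)$ acts unipotently.
\end{prop}

We use the following facts about a smooth geometrically irreducible variety $S$ over $\F_q$. The first is \cite[Theorem 0.1.1]{K2}, which rests on work of Lafforgue, Abe, Deligne, Drinfeld and Abe--Esnault. For the others, due to Grothendieck--Katz, Crew and Tsuzuki, see \cite[\S 2.2]{K1}.

\begin{enumerate}
\item[(a)] Consider an irreducible lisse $\overline{\Q}_\ell$-sheaf ($\ell\neq p$), or an irreducible overconvergent $F$-isocrystal, with determinant of finite order. Its Frobenius polynomials at closed points have coefficients in a fixed number field. Their roots have absolute value $1$ at every place not above $p$. For each place $v$ above $p$, the same polynomials come from an irreducible overconvergent $F$-isocrystal with determinant of finite order, the \emph{$v$-adic companion}.
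\item[(b)] The Newton polygon of an $F$-isocrystal at any point lies on or above the generic one and has the same endpoints. The two agree on a dense open subset. If $S$ is proper and the polygon is constant, the slope filtration is a filtration by subobjects.
\item[(c)] Suppose that a $p$-adic representation of $\pi_1(S)$ is \emph{potentially unramified}, i.e.~unramified at all divisorial valuations after passing to some finite \'etale cover. Then it corresponds to a unit-root overconvergent $F$-isocrystal.
\end{enumerate}

The following lemma lets us apply (c). The second half of its proof is a special case of the ramification theory of $p$-adic Lie extensions, due to Sen and Wintenberger (see \cite{Wi}).

\begin{lem} \label{lem:unr}
Every continuous representation $\rho:\pi_1(U_0)\to GL_r(\Z_p)$ is potentially unramified.
\end{lem}

\begin{proof}
Replacing $X_0$ by a quasi-\'etale cover, we may assume that $\rho\equiv1 \bmod p^2$. A cover which is ramified along a divisor is also ramified on the normalisation of some curve \cite[Lemma 2.4, Proposition 4.1]{KS}. So let $B\subset X$ be a curve meeting $U$, and let $I$ be the image under $\rho$ of the inertia group at a point of its normalisation $\widetilde B$. We must show that $I$ is trivial.

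First we bound the upper ramification filtration $I^w$. The curve $B$ is a component of a one dimensional intersection of $n-1$ hypersurfaces, which we can deform to a curve $C\subset U$, say of genus $g$. Let $Y\to X$ be a Galois quasi-\'etale cover with group $\Gamma$. The preimage of $C$ is smooth and connected, of genus at most $|\Gamma|g$, and it specialises to a curve containing the preimage of $B$. By semistable reduction, the geometric genera of the components of the latter add up to at most $|\Gamma|g$. Hence, if $\Gamma_B\subset\Gamma$ is the monodromy group over $\widetilde B$, the corresponding connected $\Gamma_B$-cover of $\widetilde B$ has genus at most $|\Gamma_B|g$. By Riemann--Hurwitz, each of its inertia groups $J$ satisfies
\[
\int_{-1}^{\infty}(1-|J^w|^{-1})\,dw\leq2g+2 .
\]
As $g$ is independent of $Y$, we get $I^w=1$ for $w>4g+3$.

Suppose that $I\neq1$, and put $I_i=I\cap(1+p^iM_r(\Z_p))$. For large $i$, let $w_i>0$ be the largest $w$ with $I^w\not\subset I_{i+1}$; the sequence $w_i$ is non-decreasing. Taking a power of a suitable element, we find $s\in I^{w_i}$ with $s\in I_i\setminus I_{i+1}$, and then $s^p\notin I_{i+2}$. Let $\eta_i$ be the Herbrand function of $I/I_i$, so that $I^w\cap I_i=(I_i)^{\eta_i(w)}$. It is positive, increasing and affine on $[w_{i-1},\infty)$.

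The group $I_i/I_{i+2}$ is abelian. In an abelian extension of local fields of characteristic $p$, the $p$-th power of the $u$-th ramification group lies in the $pu$-th, by Artin--Schreier--Witt theory. Applied to $s$, this gives $\eta_i(w_{i+1})\geq p\,\eta_i(w_i)$. Hence $w_{i+1}-w_i>w_i-w_{i-1}$, so $w_i\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Extend scalars to $\overline{\Q}_\ell$. Enlarge $q$ so that the irreducible constituents of $\rho$ stay irreducible over every finite extension of $\F_q$. Composition with $\phi_*$ permutes them. So, replacing $\phi$ by an iterate, we may assume that $\rho$ is one of these constituents, and it suffices to show that $\rho(\pi_1(U))$ is finite. By class field theory for $C$, we may twist $\rho$ by a character of $\Gal(\overline{\F}_q/\F_q)$ so that its determinant has finite order. Then (a) applies to $\rho$; for $\ell=p$ we use Lemma \ref{lem:unr} and (c).

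Fix a place $v$ above $p$. Let $S\subset U$ be the closed subset on which the Newton polygon of the $v$-adic companion is not the generic one. At a closed point this polygon is the normalised Newton polygon of the Frobenius polynomial of $\rho$. Since $\rho\circ\phi_*\cong\rho$, it follows that $\phi^{-1}(S)\subset S$. By Lemma \ref{lem:num}(3), $S$ contains no divisor, so after a finite extension of $\F_q$ we may choose $C$ disjoint from $S$.

The restriction of $\rho$ to $C$ is irreducible. Its $v$-adic companion on $C$ is therefore irreducible, and it has constant Newton polygon. By (b) it has a single slope, which is $0$ since the determinant has finite order. Thus the generic polygon on $U$ is the horizontal line, and by (b) so is the polygon at every point.

We now conclude as in Koshikawa's work \cite{Kos}. The Frobenius eigenvalues of $\rho$ have absolute value $1$ at all places, so they are roots of unity. Their degree over $\Q$ is bounded, so there are only finitely many of them. By Chebotarev's theorem the trace of $\rho$ takes finitely many values, and by Burnside's theorem $\rho$ has finite image.
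\end{proof}

\section{} \label{sec:group}

We return to the notation of Section \ref{sec:prelim}. Assume that $\phi$ is quasi-\'etale and that $k$ is the algebraic closure of a finitely generated field $k_0$. Periodic points are dense \cite[Theorem 5.1]{F}, so after replacing $\phi$ by an iterate there is a fixed point $x\in U$.

Let $\K$ be the union of the function fields of all quasi-\'etale covers of $X$, taken inside the fraction field of $\widehat{\mc{O}}_{X,x}$. Put $G=\Gal(\K/k(X))=\pi_1(U,x)$. Since $\phi$ is quasi-\'etale, it induces an automorphism of $\widehat{\mc{O}}_{X,x}$, and this restricts to an automorphism $\tau$ of $\K$ extending $\phi^*$. The groups
\[
G_m=\tau^mG\tau^{-m}=\Gal(\K/\phi^{m*}k(X))
\]
increase with $m$; let $G_\infty$ be their union, with $G$ as an open subgroup. The map $\sigma(g)=\tau^{-1}g\tau$ is the endomorphism $\phi_*$ of $G$. It is injective, with image of index $\delta$. If $X$, $\phi$ and $x$ are defined over $k_0$, then $\Aut(k/k_0)$ acts on $\K$, commuting with $\tau$ and normalising $G$.

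As $G$ is topologically finitely generated, Reid's theorem \cite[Theorem A]{Re} gives a decomposition into closed subgroups
\[
G=N\rtimes H,\qquad N=\{g:\sigma^m(g)\to1\},\quad H=\textstyle\bigcap_m\sigma^m(G).
\]
Here $\sigma(H)=H$ and $\bigcap_m\sigma^m(N)=1$, and $[N:\sigma^m(N)]=\delta^m$. Then $G_\infty=N_\infty\rtimes H$, where $N_\infty=\bigcup_m\tau^mN\tau^{-m}$ is a totally disconnected locally compact group contracted by the automorphism $\sigma$. By Gl\"ockner and Willis \cite[Theorem B and \S 8]{GW}, such a group is a product of closed characteristic subgroups
\[
N_\infty=N_{\tor}\times D,\qquad D=\textstyle\prod_\ell D_\ell .
\]
The group $N_{\tor}$ has finite exponent $e$, the product is over finitely many primes, and $D_\ell=\exp\mf{d}_\ell$ for a finite dimensional nilpotent Lie algebra $\mf{d}_\ell$ over $\Q_\ell$.

The intersection of all open subgroups of $G$ of index at most $j$ is open, normal and stable under $\sigma$. So $\phi$ lifts to a cofinal system of Galois quasi-\'etale covers of $X$, and the lifts are quasi-\'etale and int-amplified. Replacing $X$ by one of these covers does not change $\K$, $\tau$ or $N_\infty$.

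\begin{prop} \label{prop:unip}
An open subgroup of $G$ acts unipotently on every $\mf{d}_\ell$.
\end{prop}

\begin{proof}
Suppose first that $k=\overline{\F}_q$ and that $X,\phi,x$ are defined over $\F_q$. Then $\pi_1(U_0)=G\rtimes\Gal(k/\F_q)$ acts on $\mf{d}_\ell$ by conjugation. The action of $\tau$ on $\mf{d}_\ell$ gives an isomorphism between this representation and its composite with $\phi_*$, so Proposition \ref{prop:mono} applies.

In general, spread out $X,\phi,L,x,C$ over a regular finitely generated subring of $k$. After localising, we may assume that the geometric fibres are normal and irreducible and that $\phi$ is int-amplified on them. We may also assume that $\phi^{-1}(\mc{U})\to\mc{U}$ is finite \'etale, where $\mc{U}$ is the smooth locus of the model, and that $x$ and $C$ extend to a section and a smooth projective curve $\mc{C}$ in $\mc{U}$. Pass to the strict henselisation at a closed point. Put $\Pi=\pi_1(\mc{U},x)$, and let $G'=N'\rtimes H'$ be the group attached to the special fibre.

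We have maps $G\to\Pi\leftarrow G'$ commuting with $\sigma$. The first is onto, because the generic fibre of a connected \'etale cover of $\mc{U}$ is irreducible and has a rational point over $x$. Hence $\pi_1(\mc{C})\to\Pi$ is onto. As $\pi_1(\mc{C})$ is the fundamental group of the special fibre of $\mc{C}$, the second map is also onto.

By purity, $\sigma$ is injective on $\Pi$, with image of index $\delta$. Write $\Pi=N_\Pi\rtimes H_\Pi$. Then $N$ maps onto $N_\Pi$, and $N/\sigma^m(N)\to N_\Pi/\sigma^m(N_\Pi)$ is a surjection between sets with $\delta^m$ elements. So $N\cong N_\Pi$, and in the same way $N'\cong N_\Pi$. These isomorphisms commute with $\sigma$ and identify the images of $G$ and $G'$ in $\Aut(N_\Pi)$. We are thus reduced to the first case.
\end{proof}

We have no control over $N_{\tor}$, but the next proposition shows that $D$ alone is large enough. The use of the restricted Burnside problem in its proof is borrowed from Moravec's bound for the exponent of Schur multipliers \cite{Mo}.

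\begin{prop} \label{prop:inv}
Every element of $k(X)$ fixed by $D$ is constant.
\end{prop}

\begin{proof}
Let $\Div(\K)$ and $\Cl(\K)$ be the direct limits of the groups of Weil divisors and of their classes over all quasi-\'etale covers of $X$. The group $G_\infty$ acts on both. Since the covers are unramified in codimension one, $\Div(\K)^{G_m}=\phi^{m*}\Div(X)$. An element of $\K^*$ with trivial divisor lies in $k^*$. The polar divisor of an element as in the statement is fixed by $D$. So it suffices to show that an effective divisor $\Delta$ on $X$ which is fixed by $D$ is zero.

\emph{Step 1. The class in $\Cl(\K)$ of a multiple of $\Delta$ is fixed by $N_{\tor}$.} By Lemma \ref{lem:cl}, the class of $\Delta$ in $\Cl(\K)\otimes\Q$ is fixed by every $G_m$. So $z(\gamma)=[\gamma\Delta-\Delta]$ is a cocycle on $N_{\tor}$ with values in the torsion subgroup $\mc{T}$ of $\Cl(\K)$. By Kummer theory $\mc{T}$ is trivial if $p=0$, and is a $p$-group if $p>0$. In the latter case $\mc{T}[p]$ is finite by Lemma \ref{lem:cl}, so $\mc{T}$ is dual to a finitely generated $\Z_p$-module. Hence $\Aut(\mc{T})$ has a torsion free subgroup of finite index, and a subgroup of finite index of $N_{\tor}$ acts trivially on $\mc{T}$. On that subgroup $z$ is a homomorphism, so it is killed by $e$. It follows that $z$ is killed by a positive integer. We replace $\Delta$ by the corresponding multiple.

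\emph{Step 2. A multiple of $\Delta$ can be linearised.} The pairs $(\gamma,h)\in N_{\tor}\times\K^*$ with $\dv h=\gamma\Delta-\Delta$ form a group $\Theta$ under
\[
(\gamma,h)(\gamma',h')=(\gamma\gamma',h\cdot\gamma h').
\]
By Step 1 it is a central extension of $N_{\tor}$ by $k^*$. Any two elements of $N_{\tor}$ lie in a profinite subgroup, so they generate a residually finite group of exponent dividing $e$. By Zelmanov's solution of the restricted Burnside problem \cite{Ze}, this group is finite, of order dividing an integer $b$ which depends only on $e$. The transfer to a central subgroup of index $i$ is the $i$-th power map. Applying this to the subgroups generated by $k^*$ and two elements, we see that $y\mapsto y^b$ is a homomorphism $\Theta\to k^*$.

For $\gamma\in N_{\tor}$ choose $y=(\gamma,h)\in\Theta$ and put $u_\gamma=h^b/y^b\in\K^*$. This does not depend on $h$, and
\begin{equation} \label{eq:cocycle}
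u_{\gamma\gamma'}=u_\gamma\cdot\gamma u_{\gamma'},\qquad\dv u_\gamma=\gamma(b\Delta)-b\Delta .
\end{equation}
If $\gamma$ fixes $\Delta$ we may take $h=1$, so $u_\gamma=1$. The group $DH$ fixes $\Delta$, so it acts on $\Theta$, and $u_{g\gamma g^{-1}}=gu_\gamma$ for $g\in DH$. Therefore the rule $u_{\gamma g}=u_\gamma$ extends $u$ to $G_\infty=N_{\tor}\rtimes DH$, and \eqref{eq:cocycle} still holds. If $\gamma g\in G$ then $\gamma$ fixes $\Delta$. So $u$ is trivial on $G$, and in particular continuous.

\emph{Step 3.} By Hilbert's Theorem 90, for each $m$ there is $w\in\K^*$ with $u_\gamma=\gamma w/w$ for all $\gamma\in G_m$. Then $w\in k(X)$, and $b\Delta-\dv w$ is fixed by $G_m$, so it lies in $\phi^{m*}\Div(X)$. Lemma \ref{lem:num}(1) gives $\Delta=0$.
\end{proof}

\section{} \label{sec:proof}

The following lemma turns elements of $D$ into automorphisms.

\begin{lem} \label{lem:aut}
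Let $\psi$ be a finite self map of a normal projective variety $B$. Let $Z$ be a divisible abelian group acting on $k(B)$, each element of which fixes $\psi^{m*}k(B)$ pointwise for some $m$. Then $Z$ acts regularly on $B$, and the Zariski closure $\mc{G}$ of its image in $\Aut(B)$ is a connected commutative algebraic group. If $\psi\circ z=\sigma(z)\circ\psi$ for an automorphism $\sigma$ of $Z$, then $\psi$ is equivariant with respect to an isogeny of $\mc{G}$.
\end{lem}

\begin{proof}
Each $z\in Z$ is a deck transformation of some $\psi^m$, so it is regular because $B$ is normal. It acts trivially on $\psi^{m*}N^1(B)_\Q=N^1(B)_\Q$. The automorphisms fixing an ample class form a group of finite type, so $\mc{G}$ is an algebraic group. It is connected since $Z$ is divisible.

Consider the closure of $\{(z,\sigma(z))\}$ in $\mc{G}\times\mc{G}$. Its points $(s,s')$ satisfy $\psi\circ s=s'\circ\psi$, and it surjects onto both factors. As $\psi$ is dominant, the first projection has trivial scheme theoretic kernel. So the closure is the graph of an isogeny.
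\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n\geq1$. Under either hypothesis $\deg K_X\geq0$; in the second case this is the theorem of Miyaoka and Mori \cite[II.5.8]{Ko}. By Lemma \ref{lem:num}(2), $\phi$ is quasi-\'etale. The conclusion is preserved by extension of $k$, so we may place ourselves in the situation of Section \ref{sec:group}. By Proposition \ref{prop:unip}, after replacing $X$ by a Galois quasi-\'etale cover, $G$ acts unipotently on each $\mf{d}_\ell$. We show that $X$ is now a small compactification of an AT-variety.

\emph{Step 1. The torus.} The image of $G=N\rtimes H$ in $D_\ell\rtimes\Aut(D_\ell)$ is a compact $\ell$-adic Lie group. By unipotence, its Lie algebra $\mf{g}_\ell$ is nilpotent and the image is open in $\exp\mf{g}_\ell$. The algebra $\mf{d}_\ell$ is an ideal of $\mf{g}_\ell$. Put
\[
\mf{z}_\ell=\{v\in\mf{d}_\ell:[\mf{g}_\ell,v]=0\},\qquad\mf{w}_\ell=\mf{d}_\ell\cap[\mf{g}_\ell,\mf{g}_\ell],
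\]
and $Z=\prod\exp\mf{z}_\ell$, $W=\prod\exp\mf{w}_\ell$. These groups are normalised by $\tau$, and $W$ contains $[G,D]$ and $[D,D]$.

The group $Z$ centralises $G$, so it acts on $k(X)$. By Lemma \ref{lem:aut} it maps to a connected commutative algebraic group $\mc{G}\subset\Aut(X)$. The kernel $Z\cap G$ is compact and open in $Z$, so $\mf{z}_\ell$ embeds in the rational Tate module $V_\ell(\mc{G})$.

Enlarge $k_0$ so that $X,\phi,x,C$ and $\mc{G}$ are defined over it. Then $\Aut(k/k_0)$ acts on $\mf{g}_\ell$, and the above embedding is equivariant. Take a Frobenius element at a sufficiently general closed point of a model of $k_0$, with residue field $\F_q$. We say that an eigenvalue has weight $j$ if it is algebraic and all its complex absolute values equal $q^{j/2}$. By Weil's theorem, the eigenvalues on the Tate modules of the Jacobian of $C$ and of the abelian quotient of $\mc{G}$ have weight $1$.\footnote{For $\ell=p$ we choose the point so that the $p$-ranks do not drop.} Those on the Tate module of the maximal torus of $\mc{G}$ have weight $2$. So $\mf{z}_\ell$ has weights $1$ and $2$.

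Since $\pi_1(C)\to G$ is onto, $\mf{g}_\ell/[\mf{g}_\ell,\mf{g}_\ell]$ has weight $1$. Hence the $j$-th quotient of the lower central series of $\mf{g}_\ell$ has weight $j$, and the ideal $[\mf{g}_\ell,\mf{w}_\ell]\subset\mf{d}_\ell$ has weights at least $3$. If this ideal were non-zero it would meet $\mf{z}_\ell$ non-trivially, by nilpotence, which is impossible. So $\mf{w}_\ell\subset\mf{z}_\ell$. Then $\mf{w}_\ell$ has weight $2$ and lies in the Tate module of the maximal torus. The closure of the image of $W$ in $\Aut(X)$ is therefore a torus $T$. By Lemma \ref{lem:aut}, $\phi$ is equivariant with respect to an isogeny $\theta$ of $T$.

\emph{Step 2. The abelian variety.} Let $F=k(X)^T=\K^{GW}$. As $T$ acts faithfully, $k(X)$ is purely transcendental over $F$. More precisely, $X$ is equivariantly birational to the product of $T$ and a model of $F$. We have $\phi^*F\subset F$, so Lemma \ref{lem:chow} gives a model $B$ of $F$ with a finite self map $\psi$. This map is separable, because $k(X)$ is separable over $\phi^*k(X)$ and hence over $\phi^*F$. Let $\alpha:X\dashrightarrow B$ be the natural map.

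Since $[G,D]\subset W$, the group $D$ normalises $GW$. So the divisible abelian group $D/W$ acts on $F$, and $D\cap G_m$ fixes $\psi^{m*}F$. By Lemma \ref{lem:aut} its closure is a connected commutative algebraic group $\mc{G}'\subset\Aut(B)$, and $\psi$ is equivariant for an isogeny of $\mc{G}'$. By Proposition \ref{prop:inv} there are no non-constant invariant functions. So by Rosenlicht's theorem there is an open orbit $B^\circ$. It is isomorphic to $\mc{G}'$, the action being faithful and the group commutative. Equivariance gives $\psi(B^\circ)\subset B^\circ$.

The prime divisors of $X$ which $\alpha$ maps into $B\setminus B^\circ$ form a finite set. It satisfies the hypothesis of Lemma \ref{lem:num}(3), so it is empty. Thus $\alpha$ restricts to a dominant morphism from a big open subset of $X$ to $\mc{G}'$. Any two points of a big open subset lie on a connected complete curve contained in it. Such a curve maps into a coset of the largest abelian subvariety of $\mc{G}'$. Hence $\mc{G}'$ is an abelian variety, and $B=B^\circ$; we now call it $A$.

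The map $\alpha$ is defined at the smooth point $x$. With $\alpha(x)$ as origin, $\psi$ is an \'etale isogeny. The group $D\cap G_m$ acts by translations in $\ker\psi^m$, so $\bigcup_m\ker\psi^m$ is dense in $A$. Consequently
\begin{equation} \label{eq:noinv}
\text{a closed subset $S\subsetneq A$ with $\psi^{-1}(S)\subset S$ is empty.}
\end{equation}
Indeed, the decreasing sequence $\psi^{-m}(S)$ stabilises at a set which is invariant under every $\ker\psi^m$, and $\psi$ is onto.

\emph{Step 3. The torsor.} Identify a $T$-stable open subset of $X$ with $T\times A^\circ$, where $A^\circ\subset A$ is open. Let $t^\chi\in k(X)$, for $\chi\in\Lambda$, be the characters of the first factor. We have $\phi^*t^\chi=h_\chi t^{\theta^*\chi}$ with $h_\chi\in F^*$.

Say that a $T$-stable prime divisor $E$ of $X$ \emph{lies over} a prime divisor $Q$ of $A$ if $\ord_E|_F=\ord_Q$. Only finitely many $T$-stable prime divisors lie over no $Q$. The components $E'$ of $\phi^{-1}(E)$ are $T$-stable. If $E'$ lies over $Q'$ then $E$ lies over $\psi(Q')$, since $\phi$ and $\psi$ are unramified in codimension one. So by Lemma \ref{lem:num}(3) every $T$-stable $E$ lies over some $Q$. Put $v_E(\chi)=\ord_E(t^\chi)$. By $T$-invariance,
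\begin{equation} \label{eq:gauss}
\ord_E\Big(\sum a_\chi t^\chi\Big)=\min_\chi\big(\ord_Q(a_\chi)+v_E(\chi)\big)\qquad(a_\chi\in F),
\end{equation}
so $E$ is determined by $Q$ and $v_E$.

Let $Q'$ be a component of $\psi^{-1}(Q)$. If $E'$ lies over $Q'$ and $E=\phi(E')$, then
\begin{equation} \label{eq:val}
v_E(\chi)=\ord_{Q'}(h_\chi)+v_{E'}(\theta^*\chi).
\end{equation}
Conversely, let $E$ lie over $Q$. Then \eqref{eq:val} has a unique solution $v_{E'}:\Lambda\to\Q$. Through \eqref{eq:gauss} it defines a valuation of $k(X)$ which extends $\ord_E$ along $\phi^*$. As $\phi$ is finite, this is the valuation of a component of $\phi^{-1}(E)$. So the number of divisors lying over $Q'$ equals the number lying over $Q$. This number is $1$ whenever $Q$ meets $A^\circ$, so by \eqref{eq:noinv} it is always $1$.

Let $E_Q$ be the divisor over $Q$, and put
\[
\Delta_\chi=\sum_Qv_{E_Q}(\chi)\,Q,\qquad P=\operatorname{Spec}_A\bigoplus_{\chi\in\Lambda}\mc{O}_A(\Delta_\chi)\,t^\chi .
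\]
This is a $T$-torsor $\pi:P\to A$ with function field $k(X)$, equal to $T\times A^\circ$ over $A^\circ$. The valuation of $\pi^{-1}(Q)$ is $\ord_{E_Q}$, and all other prime divisors of $P$ or of $X$ meet $T\times A^\circ$. So the birational map $\iota:P\dashrightarrow X$ is an isomorphism in codimension one. By \eqref{eq:val} we have $\psi^*\Delta_\chi=\Delta_{\theta^*\chi}+\dv h_\chi$. Hence $\phi$ induces a $\theta$-equivariant morphism $\phi_P:P\to P$ over $\psi$. It is finite and separable, so $\theta$ is \'etale, and therefore so is $\phi_P$.

The largest open subset of $P$ on which $\iota$ is a quasi-finite morphism is $T$-stable, so it has the form $\pi^{-1}(A\setminus S)$. Since $\iota\circ\phi_P=\phi\circ\iota$, with $\phi_P$ \'etale and $\phi$ finite, $\phi_P$ maps this subset into itself. So $\psi^{-1}(S)\subset S$, and $S$ is empty by \eqref{eq:noinv}. By Zariski's main theorem $\iota$ is an open immersion, and its image is big.
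\end{proof}

\section{} \label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:ab}]
If $T$ is trivial then $Y=A$. Conversely, let $X$ be $Q$-abelian. \'Etale covers of abelian varieties are abelian varieties, so there is a finite surjection $A'\to Y$ from an abelian variety. The rational map $A'\dashrightarrow A$ is a morphism, hence so is $Y\dashrightarrow A$, as $Y$ is normal. An ample line bundle on $Y$ is pulled back from $A$ on $P$, hence on all of $Y$. So $Y\to A$ is finite and $T$ is trivial.

Suppose now that $T$ is non-trivial. Then $Y$ and $X$ are uniruled. Compactify $P$ to a $(\bP^1)^{\dim T}$-bundle over $A$. A generator of $K_P$ has simple poles along the boundary, so $Y$ has a divisor of discrepancy $-1$. The klt property passes to quasi-\'etale covers in any characteristic \cite[\S2]{CMZ}, so $X$ is not klt.

All regular functions on $P$ are constant, so $A$ is not a point and $M_\chi$ is not torsion for $\chi\neq0$. If $A$ were a curve, some complete curve in $P$ would dominate it. As $M_\chi$ is trivial on that curve, it would be torsion. So $\dim A\geq2$ and $\dim X\geq3$.

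Finally, if $X$ is smooth then it is klt, and $Y\to X$ is \'etale by purity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
Assume (1) and apply Theorem \ref{thm:main}. Let $L$ be the pullback of the polarization to $Y$; it is invariant under the Galois group $\Gamma$. Write $\phi$ for the lifted iterate, with $\phi^*L\cong L^{\otimes d}$, and write $L|_P=\pi^*M$. The group $\Xi$ is generated by $M$ and the $M_\chi$, and
\[
\psi^*M_\chi\cong M_{\theta^*\chi},\qquad\psi^*M\cong M^{\otimes d}\otimes M_{\chi_0}
\]
for some $\chi_0$. The map $Y\dashrightarrow A$ is the Albanese map, so $\psi$ is polarized with the same $d$ \cite[Theorem 1.2(2)]{CMZ}. Hence the roots of its characteristic polynomial have absolute value $\sqrt d$, and $\deg\theta=\deg\phi/\deg\psi=d^{\dim T}$.

We have $H^0(Y,L^{\otimes j})=\bigoplus_\chi H^0(A,M^{\otimes j}\otimes M_\chi)$. The points $\chi/j$, with $j>0$, for which the summand is non-zero form a bounded set which affinely spans $\Lambda\otimes\Q$. The map $\chi\mapsto(\theta^*\chi+\chi_0)/d$ sends this set into itself. So the eigenvalues of $\theta^*$ have absolute value at most $d$, and hence exactly $d$. Thus $\psi^*$ satisfies two coprime polynomials, one on $\Xi\otimes\Q$ and one on $\Pic^0(A)$. Since $a:\Xi\to\Pic^0(A)$ commutes with $\psi^*$, its image is torsion. This proves (2).

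Assume (2); the argument extends that of \cite[Theorem 4.2]{F}. As $K_Y=0$, the class $K_X$ is torsion. The group $\Gamma$ acts on the Albanese variety $A$ and preserves $\Xi$. It preserves the group $k(A)^*\cdot\{t^\chi\}$ of functions with no zeros or poles dominating $A$, so it acts on $P$ and normalises $T$. Generators of $k(A)=k(Y)^T$ can be written as ratios of sections of a single bundle $M\in\Xi$, which is then big and so ample. Since $a(M)$ and $a(\gamma^*M)$ are torsion, $\gamma(0)$ is a torsion point for each $\gamma\in\Gamma$.

Let $m>1$ be congruent to $1$ modulo a sufficiently divisible integer, in particular modulo $|\Gamma|$, and modulo $p$ if $p>0$. Then $[m]$ commutes with $\Gamma$ on $A$, and $[m]^*M\cong M^{\otimes m^2}$ for all $M\in\Xi$. So there is a finite \'etale self map $\phi$ of $P$ over $[m]$ which is equivariant for $t\mapsto t^{m^2}$. It is unique up to the action of $T(k)$, and $\phi^*L\cong L^{\otimes m^2}$ on $P$. Taking characteristic polynomials, we see that the ring $\bigoplus_jH^0(P,L^{\otimes j})$ is integral over its image under $\phi^*$. Hence $\phi$ extends to a polarized self map of $Y$. The action of $T$ also extends to $Y$ and preserves the class of $L$.

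By uniqueness $\gamma\phi\gamma^{-1}=c(\gamma)\phi$ for a cocycle $c:\Gamma\to T(k)$. The cocycle of $\phi^{|\Gamma|}$ is $c$ raised to the power $\sum_{i<|\Gamma|}m^{2i}$. This exponent is divisible by $|\Gamma|$, so the cocycle is a coboundary. Thus $t\circ\phi^{|\Gamma|}$ commutes with $\Gamma$ for some $t\in T(k)$, and it descends to a separable self map of $X$. The kernel of $\Pic(X)\to\Pic(Y)$ is killed by $|\Gamma|$, so this map is polarized by a power of the norm of $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mrc}]
Function fields of non-uniruled varieties are closed under finite extensions and composita. So the largest such subfield $F$ exists, is algebraically closed in $k(X)$, and contains $\phi^*F$. We may assume that $F\neq k$. Let $(B,\psi)$ be given by Lemma \ref{lem:chow}. The map $\psi$ is separable by \cite[\S2]{CMZ}. By Corollary \ref{cor:ab} it suffices to show that it is int-amplified, which we do as in \cite{Me}.

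Let $\mu$ be the least absolute value of an eigenvalue of $\psi^*$ on $N^1(B)_{\mathbb{R}}$. The Perron--Frobenius theorem, applied to $(\psi^*)^{-1}$, gives a non-zero nef class $\Delta$ with $\psi^*\Delta=\mu\Delta$. Pull $\Delta$ and $L$ back to the normalised graph of $X\dashrightarrow B$, on which $\phi\times\psi$ acts. There $L$ is nef and big, so $\Delta\cdot L^{n-1}>0$ and $cL-\Delta$ is pseudo-effective for some $c$. Then
\[
\delta^m\,\Delta\cdot L^{n-1}=\mu^m\,\Delta\cdot L_m^{n-1}\leq c\mu^m\,L\cdot L_m^{n-1}=O(\mu^m\lambda^{-m}\delta^m),
\]
so $\mu>1$. For an ample class $M$ on $B$, the class $M'=\sum_{j\geq1}(\psi^*)^{-j}M$ is therefore rational and ample, and $\psi^*M'-M'=M$.
\end{proof}

Separability cannot be omitted from these results, since the Frobenius morphism of any projective variety over a finite field is polarized. We have not been able to classify inseparable maps. A first problem in that direction is the following.

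\begin{ques}
Let $X$ be a normal projective variety in characteristic $p>0$ which is not uniruled. Suppose that $X$ has a polarized self map, possibly inseparable, for which $d$ is not a power of $p$. Is $X$ universally homeomorphic to a $Q$-abelian variety?
\end{ques}

\end{document}
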